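\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\ub}{\bar u}
\newcommand{\vb}{\bar v}

\title{Average-Case Lower Bounds for Learning Margin Halfspaces\\ with Random Classification Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many samples does a polynomial-time algorithm need to learn a halfspace with margin $\gamma$ to excess error $\eps$, when each label is flipped independently with probability $\eta$? For constant $\eta$, the statistical answer is $\tilde\Theta(1/(\gamma^2\eps))$ and the best efficient algorithms use $\tilde O(1/(\gamma^2\eps^2))$. Earlier evidence for a gap applied only to restricted algorithms and reached at most $1/(\gamma\eps^2)$. We give average-case reductions with the following consequences for all polynomial-time learners, proper or not.
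\begin{itemize}
\item \textbf{A Tight Lower Bound:} Under the bipartite planted clique conjecture, the polynomial-time sample complexity is $\tilde\Theta(1/(\gamma^2\eps)+\eta/(\gamma^2\eps^2))$ whenever $\eta$ is bounded away from $1/2$ and $1/\eps\le\mathrm{poly}(1/\gamma)$. At constant $\eta$ this also settles the Massart noise version of the question.
\item \textbf{A Gap from Ordinary Planted Clique:} If planted clique is hard at every constant edge density, then no efficient learner has sample complexity $O(\gamma^{-2}\eps^{-3/2+\delta})$ for a constant $\delta>0$.
\end{itemize}
The main reduction follows Brennan and Bresler in rotating a Gaussianized graph into an imbalanced mixture. Rotations lose no signal only when the mixture is centered, and random classification noise forces it not to be. We restore the missing means from a geometrically decaying sequence of side observations that the reduction samples itself.
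\end{abstract}

\section{Introduction}

The sample complexity of a learning problem can depend on whether the learner has to be efficient. For halfspaces with a margin and clean labels it does not, since the Perceptron algorithm already attains the optimal $\Theta(1/(\gamma^2\eps))$. The simplest departure from clean labels is the random classification noise (\textsc{rcn}) model of Angluin and Laird \cite{AL88}. A constant rate of such noise changes the statistical sample complexity by at most logarithmic factors \cite{MN06}, and polynomial-time learners have been known since the 1990s \cite{Byl94,BFKV98}. Yet every known efficient learner uses a factor of about $1/\eps$ more data than the statistical optimum.

There are two standard ways to argue that such a loss is unavoidable. One is to rule out a class of algorithms, such as statistical queries or low-degree tests. The other is to reduce from a problem believed to be hard on average, which gives a conditional bound against all efficient algorithms. For \textsc{rcn} the first approach has produced bounds that do not match the algorithms, and to our knowledge the second has produced none. This paper gives a reduction that matches the algorithms up to logarithmic factors in the margin, the accuracy and the noise rate.

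\subsection{Results}

\paragraph{A Tight Lower Bound.} Diakonikolas, Diakonikolas, Kane, Wang and Zarifis \cite{DDKWZa} gave an efficient learner using $\tilde O(1/(\gamma^2\eps)+\eta/(\gamma^2\eps^2))$ samples. They also proved a lower bound of about $1/(\gamma^{1/2}\eps^2)$ for statistical queries and low-degree tests. Diakonikolas and Zarifis \cite{DZ24} asked for the optimal sample complexity of efficient learners under the more general Massart noise. Drawing on \cite{DDKWZa,DDKWZb}, they record
$$\frac{1}{\gamma\eps^2}+\frac{1}{\gamma^2\eps}$$
as the best lower bound for these restricted classes. This is a polynomial factor short of the algorithms, and for $\eps\ge\gamma$ it shows no gap at all.

We prove that $\tilde\Omega(\eta/(\gamma^2\eps^2))$ samples are necessary, assuming the bipartite planted clique conjecture of \cite{BB20}. For example, when $\eta=1/3$ and $\eps=\gamma$, the lower bound rises from $\gamma^{-3}$ to the correct $\gamma^{-4}$, up to logarithms. The hard instances have dimension at most $\gamma^{-2}$, so learning general halfspaces in $\R^d$ with \textsc{rcn} needs $\tilde\Omega(\eta d/\eps^2)$ samples in polynomial time. The proof is in Sections \ref{sec:red} and \ref{sec:lb}.

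\paragraph{A Gap from Ordinary Planted Clique.} Our main reduction starts from an unbalanced bipartite graph, and we do not derive its hardness from that of ordinary planted clique. Section \ref{sec:pc} gives a short separate reduction from the ordinary problem. It yields the exponent $3/2$ in $1/\eps$ rather than $2$, which still excludes an efficient learner with optimal sample complexity.

\paragraph{Scope.} All of these bounds are conditional and concern distribution-free learning. We do not treat $\eta\to1/2$, or the version of the problem in which the examples are exactly Gaussian \cite{DDKWZb}.

\subsection{Related Work}

\paragraph{Noisy halfspaces.} The upper bound $\tilde O(1/(\gamma^2\eps^2))$ for \textsc{rcn} was obtained independently in \cite{DDKWZa,KIT23}. Following the first efficient learner for Massart noise \cite{DGT19}, the same bound was extended to that model in \cite{CKST24,DZ24}. Cryptographic hardness is known for Massart noise when the goal is error close to the optimum \cite{DKMR22}. Those results do not apply to \textsc{rcn}, which is learnable in polynomial time. Low-degree evidence for a gap in a drifting variant appears in \cite{MCDD26}.

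\paragraph{Average-case reductions.} Planted clique reductions to statistical problems go back to \cite{BR13,MW15}. Our starting point is the idea of Brennan and Bresler \cite{BB19b} to Gaussianize a planted graph and multiply it by a design matrix, so that the planted vertices become the rare component of a mixture. They extended this to non-orthogonal designs in \cite{BB20}. We also use Gaussianization and cloning from \cite{BBH18,BB19a}. The sparse examples in Section \ref{sec:pc} are in the spirit of \cite{DLS13}, which treats agnostic learning.

\paragraph{Detection and recovery.} Our main obstacle is that a first-moment statistic detects the hard instances long before they can be learned. The same phenomenon occurs for planted dense subgraphs, where it has been studied through low-degree estimation \cite{SW22} and reductions with a modified null hypothesis \cite{BJ23}. The alternating conditioning in Section \ref{sec:red} is inspired by the analysis of approximate message passing \cite{Bol14,BM11}, although it uses no result from that work.

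\subsection{Outline of the Paper}

Section \ref{sec:form} states the problems, assumptions and theorems, and explains the approach. Section \ref{sec:tv} collects standard tools. Section \ref{sec:red} reduces bipartite planted clique to an intermediate labeled mixture, and Section \ref{sec:lb} deduces the main lower bound. Section \ref{sec:pc} treats ordinary planted clique.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm and $\one_I$ for the indicator vector of a set $I$. A \emph{standard Gaussian} vector or matrix has i.i.d.\ $\mN(0,1)$ entries. Parameters are sequences known to all algorithms, and inequalities are asserted for all late enough terms. The positive constants $c,C$ may change from line to line. They depend only on the upper bound $\eta_0$ on the noise rate and on the exponents in the assumed polynomial relations. The notation $\tilde O,\tilde\Omega,\tilde\Theta$ hides logarithmic factors.

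\section{Problem Formulations and Main Lower Bounds}\label{sec:form}

\subsection{Learning with Random Classification Noise}

\begin{definition}[Margin Halfspaces with \textsc{rcn}]
A distribution $\mathcal D$ on pairs $(x,y)$, with $x$ a unit vector and $y\in\{\pm1\}$, is a $(\gamma,\eta)$-instance if there is a unit vector $w$ such that:
\begin{itemize}
\item $|\langle w,x\rangle|\ge\gamma$ almost surely; and
\item given $x$, the label $y$ is $f(x)=\mathrm{sign}\langle w,x\rangle$ with probability $1-\eta$ and $-f(x)$ otherwise.
\end{itemize}
A learner receives i.i.d.\ samples and outputs a hypothesis $h$. It succeeds if $\P_{\mathcal D}[h(x)\ne y]\le\eta+\eps$.
\end{definition}

Since $\P[h(x)\neq y]=\eta+(1-2\eta)\P[h(x)\ne f(x)]$, success is equivalent to
\begin{equation}\label{eq:succ}
\P[h(x)\ne f(x)]\le\eps/(1-2\eta).
\end{equation}
A learner is \emph{efficient} if both it and the evaluation of $h$ take time polynomial in the dimension, $1/\gamma$ and $1/\eps$. The hypothesis need not be a halfspace. A learner succeeds \emph{with nontrivial probability} if it succeeds on every instance with probability at least some constant $\rho>0$. Massart noise allows the flip probability to depend on $x$, subject to being at most $\eta$, and has the same success criterion. It contains \textsc{rcn} as a special case.

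\subsection{Main Average-Case Lower Bounds}

The problem $\textsc{bpc}(N,d,K,k)$ asks to test between two distributions on $\{0,1\}^{N\times d}$. Under $H_0$ the entries are independent fair bits. Under $H_1$ the entries in $I\times J$ are then set to one, where $I\subseteq[N]$ and $J\subseteq[d]$ are uniformly random sets of sizes $K$ and $k$.

\begin{conjecture}[Bipartite Planted Clique \cite{BB20}]\label{conj:bpc}
Let $N$ and $d$ be bounded by polynomials in each other, and let $K=o(\sqrt N)$ and $k=o(\sqrt d)$. Then the Type I$+$II error of any randomized polynomial-time test for $\textsc{bpc}(N,d,K,k)$ is at least $1-o(1)$.
\end{conjecture}

Low-degree and statistical query evidence for bipartite planted clique can be found in \cite{FGRVX,BB20,RHS23}. The ordinary planted clique conjecture at density $q$ makes the same assertion about testing $\mathcal G(N,q)$ against $\mathcal G(N,q)$ with a planted clique of size $o(\sqrt N)$.

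\begin{theorem}[Lower Bound for \textsc{rcn}]\label{thm:main}
Fix $\eta_0<1/2$ and $C_0>0$. Suppose that $\gamma\to0$, $\eta\le\eta_0$, $\eps\ge\gamma^{C_0}$ and $\eta/\eps\ge\log^{20}(1/\gamma)$. Under Conjecture \ref{conj:bpc}, no efficient learner for $(\gamma,\eta)$-instances in dimension $\lfloor\gamma^{-2}\rfloor$ succeeds with nontrivial probability using at most
$$\frac{\eta}{\gamma^2\eps^2\log^{20}(1/\gamma)}$$
samples.
\end{theorem}

If $\eta/\eps<\log^{20}(1/\gamma)$, the displayed quantity is below $1/(\gamma^2\eps)$. That order of samples is necessary even without noise or a time limit \cite{EHKV}, because $\lfloor\gamma^{-2}\rfloor$ orthonormal vectors are shattered with margin $\gamma$. Combining these lower bounds with the algorithms of \cite{DDKWZa} and \cite{CKST24,DZ24} gives the following.

\begin{corollary}[Polynomial-Time Sample Complexity]
Assume Conjecture \ref{conj:bpc}. Let $\eta\le\eta_0<1/2$ and $\gamma^{C_0}\le\eps=o(1)$. The number of samples that an efficient learner needs to succeed with probability $9/10$ on all $(\gamma,\eta)$-instances is
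$$\tilde\Theta\left(\frac1{\gamma^2\eps}+\frac{\eta}{\gamma^2\eps^2}\right).$$
For Massart noise at a constant rate $\eta\in(0,1/2)$, it is $\tilde\Theta(1/(\gamma^2\eps^2))$.
\end{corollary}

\begin{theorem}[A Gap from Ordinary Planted Clique]\label{thm:pc}
Fix $\eta\in(0,1/2)$ and $\delta\in(0,1)$, and assume the planted clique conjecture at every constant density. Then no efficient learner succeeds with nontrivial probability, for all $\gamma$, $\eps$ and dimensions, using $O(\gamma^{-2}\eps^{-3/2+\delta})$ samples.
\end{theorem}

\subsection{Overview of Techniques}

This overview is informal. It takes $\eta$ constant and ignores logarithmic factors.

\paragraph{Rotating to a Rare Cluster.} Let $d\approx\gamma^{-2}$. Our examples are the rows of $X=Luv^\top+W$, where $W$ is standard Gaussian, $v$ is a random vector of length about one and $L\approx\log n$. The entries of $u$ are nonnegative integers, and about an $\eps$ fraction are nonzero. The corresponding rows form the positive class, which a halfspace separates from the rest with margin at least $d^{-1/2}$. The signal has squared norm about $n\eps$, while a biclique supplies $Kk\approx\sqrt{nd}$. A rotation that loses no signal would therefore give hardness up to $n\approx d/\eps^2$.

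\paragraph{The First-Moment Obstruction.} Noisy labels are correlated with $u$, so the sum of the examples weighted by their centered labels has a component of size $n\eps$ along $v$. This sum estimates $v$ only when $n\gtrsim d/\eps^2$, but its \emph{length} reveals the cluster as soon as $n\gtrsim\sqrt d/\eps^2$. Beyond that point the instance is easy to distinguish from pure noise. Correspondingly, rotations lose no signal only when they produce a centered matrix $(u-\E u)(v-\E v)^\top$.

\paragraph{Alternating Side Information.} The reduction generates the uncentered terms itself, under both hypotheses. The first missing term is $\E[u\mid y]\,v^\top$, which can be simulated from a weak noisy observation of $v$. Conditioning on that observation gives $v$ a nonzero mean and creates a new missing term. This one can be simulated from a weaker observation of $u$, which shifts the mean of $u$, and so on. Below the threshold $d/\eps^2$ the corrections shrink geometrically, and after $\log n$ rounds the remainder is negligible.

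\paragraph{Poisson Designs.} The reduction samples all side observations first. It must then arrange for the unknown biclique to encode a draw of $(u,v)$ from the posterior. We choose the law of $u_i$ so that its posterior, for either label, is a truncated compound Poisson law. Such a law is essentially a sum of $K$ i.i.d.\ pieces, and each planted row can supply one piece. As a result we need no partite promise on the biclique.

\section{Average-Case Reductions in Total Variation}\label{sec:tv}

\subsection{Total Variation and the Computational Model}

As in \cite{BB19b}, algorithms may evaluate explicit real expressions and sample from standard distributions in polynomial time. We use freely that total variation distance obeys the triangle inequality, is subadditive over products and cannot increase under a randomized map. Conditioning on an event changes a law by at most the probability of its complement. Finally, $\mN(a,\sigma^2I)$ and $\mN(a',\sigma^2I)$ are within distance $\|a-a'\|/\sigma$.

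\subsection{Gaussianization, Cloning and Rotations}

\begin{lemma}[Gaussianization and Cloning \cite{BBH18,BB19a}]\label{lem:gauss}
There are a value $\mu=\Theta(1/\sqrt{\log(Nd)})$ and a polynomial-time map from $\{0,1\}^{N\times d}$ to pairs $(M,M')$ with the following property. Up to total variation $O((Nd)^{-1/2})$, the matrices $M$ and $M'$ are independent standard Gaussians under $H_0$. Under $H_1$, given $I$ and $J$, they are independent standard Gaussians each shifted by $\mu\one_I\one_J^\top$.
\end{lemma}

\begin{proof}
Lemma 4.5 of \cite{BB19a}, in the rectangular form stated in \cite{BB19b} and with edge probabilities $1$ and $1/2$, gives one such matrix $M_0$. Its shift is $\mu_0=\log2/(2\sqrt{3\log(Nd)+2\log2})$. Output $(M_0\pm W)/\sqrt2$ for a fresh standard Gaussian $W$, so that $\mu=\mu_0/\sqrt2$.
\end{proof}

\begin{lemma}[Rotations \cite{BB19b,BB20}]\label{lem:rot}
Let $H\in\R^{n\times N}$ and $F\in\R^{d\times d}$ satisfy $\kappa\|H\|\|F\|\le\sigma$ for some $\kappa>0$. There is a polynomial-time map $\textsc{Rotate}$ that, for every fixed $\Theta$, sends $\Theta+W$ to $\kappa H\Theta F^\top+\sigma W'$. Here $W$ and $W'$ are standard Gaussian.
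\end{lemma}

\begin{proof}
The vectorization of $\kappa HWF^\top$ has covariance $\Sigma=\kappa^2(FF^\top)\otimes(HH^\top)\preceq\sigma^2I$. On input $M$, output $\kappa HMF^\top$ plus independent Gaussian noise of covariance $\sigma^2I-\Sigma$.
\end{proof}

\begin{lemma}[Poisson Matrices]\label{lem:pois}
Let $P\in\R^{n\times N}$, with $N\le n$, have independent Poisson entries. Suppose that all row and column sums of $\E P$ are at most $V$. Then $\|P-\E P\|\le C(\sqrt{V\log n}+\log n)$ with probability at least $1-n^{-2}$.
\end{lemma}

\begin{proof}
Replace an entry of mean $\lambda$ by a sum of $m$ independent $\mathrm{Bern}(\lambda/m)$ variables. The centered matrix is then a sum of independent mean-zero matrices of norm at most one, with matrix variance at most $V$. By the matrix Bernstein inequality \cite[Theorem 1.6]{Tro12}, its norm exceeds $x$ with probability at most $2n\exp(-x^2/(2V+2x/3))$. Let $m\to\infty$.
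\end{proof}

\section{Reduction to Labeled Rare Clusters}\label{sec:red}

This section maps \textsc{bpc} to an intermediate distribution. Given parameters $(n,d,\eta,\theta,K,k)$ with $\theta>0$, put
$$N=\lceil\eta n\rceil,\qquad L=\lceil\log n\rceil,\qquad R=\frac{1-\eta}{\eta},\qquad\sigma^2=\frac1{2L+1}.$$
For $1\le t\le L$ put $s_t=L^{-3t}$ and $\tau_t=dL^{-3t-4}$, and let $s=\sum_ts_t$ and $\tau=\sum_t\tau_t$. We assume throughout that
\begin{equation}\label{eq:cond}
\eta\le\eta_0,\quad d\le N,\quad n\le d^{O(1)},\quad L^{11}\le k\le\sqrt d,\quad K\le\sqrt N,\quad N\theta L^7\le Kk.
\end{equation}
These conditions imply
\begin{equation}\label{eq:small}
N\theta^2\le dL^{-14}\qquad\text{and}\qquad\theta\le L^{-7}.
\end{equation}

\begin{definition}[Labeled Rare Clusters]
Let $\pi$ be the law on $\{0,1,\dots,L\}$ with
$$\pi(j)/\pi(0)=R^{-1}\theta^je^{sj^2/2}\qquad(1\le j\le L).$$
A sample $(u,v,X,y)\sim\textsc{lrc}$ is generated as follows:
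\begin{enumerate}
\item draw $v\sim\mN(0,I_d/d)$ and, independently, $u\sim\pi^{\otimes n}$;
\item give $i$ the clean label $+1$ if $u_i\ge1$ and $-1$ otherwise, and flip each clean label independently with probability $\eta$ to obtain $y_i$;
\item set $X=Luv^\top+W$ for an independent standard Gaussian $W\in\R^{n\times d}$.
\end{enumerate}
\end{definition}

Since $sL^2=o(1)$ and $\theta=o(1)$, the positive class has mass
\begin{equation}\label{eq:p}
p=1-\pi(0)=(1+o(1))\,\theta/R.
\end{equation}
Figure \ref{fig:red} shows the reduction, whose ingredients are defined in the next three subsections. Besides $(X,y)$, it outputs a matrix $Y'$ that we will use to check a learner's answer.

\begin{figure}[t]
\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Algorithm} \textsc{bpc-to-lrc}

\smallskip
\textit{Inputs}: an instance of $\textsc{bpc}(N,d,K,k)$ and parameters satisfying \eqref{eq:cond}.
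\begin{enumerate}
\item \textit{Gaussianize and Clone}: Compute $M$ and $M'$ by Lemma \ref{lem:gauss}.
\item \textit{Sample Side Information}: Draw a dummy sample from \textsc{lrc} and form $\Omega=(y,(z_t,m_t)_{t\le L})$ from it by \eqref{eq:side}. Keep only $\Omega$. Abort unless $\mE$ holds.
\item \textit{Construct Designs}: Sample $H$ and $F$ by \eqref{eq:design}. Abort unless $(L/\mu)\|H\|\|F\|\le\sigma$.
\item \textit{Rotate}: Set $Y=\textsc{Rotate}(M)$ and $Y'=\textsc{Rotate}(M')$, with $\kappa=L/\mu$ and independent added noise.
\item \textit{Restore the Means}: Form $A_t$ and $B_t$ by \eqref{eq:A} and \eqref{eq:B}, and set $X=Y+\sum_{t=1}^L(A_t+B_t)$.
\item \textit{Output}: $(X,y,Y')$.
\end{enumerate}
\end{minipage}}
\caption{Reduction from bipartite planted clique to labeled rare clusters.}\label{fig:red}
\end{figure}

\begin{theorem}[Reduction from \textsc{bpc} to \textsc{lrc}]\label{thm:red}
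Under \eqref{eq:cond}, the algorithm \textsc{bpc-to-lrc} runs in polynomial time. Its output $(X,y,Y')$ is within total variation $o(1)$ of a triple of the following form.
\begin{itemize}
\item Under $H_0$, the matrix $Y'/\sigma$ is standard Gaussian and independent of $(X,y)$.
\item Under $H_1$, there are random vectors $u,v,\ub,\vb$ such that $(u,v,X,y)\sim\textsc{lrc}$ and
$$Y'=L(u-\ub)(v-\vb)^\top+\sigma W',$$
where $W'$ is standard Gaussian and independent of $(u,v,\ub,\vb,X,y)$. With probability $1-o(1)$, we have $\|\ub\|_\infty\le C\theta$ and $\|v-\vb\|\ge1/2$.
\end{itemize}
\end{theorem}

\subsection{Side Information and Its Posterior}

Given $(u,v,y)$ from \textsc{lrc}, define for $1\le t\le L$
\begin{equation}\label{eq:side}
z_t=\sqrt{s_t}\,u+\xi_t\in\R^n\qquad\text{and}\qquad m_t=\sqrt{\tau_t}\,v+\zeta_t\in\R^d,
\end{equation}
where the $\xi_t$ and $\zeta_t$ are fresh standard Gaussians. The side information is $\Omega=(y,(z_t,m_t)_{t\le L})$. Everything else defined in this subsection is a function of $\Omega$. Let
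$$h_t=\sum_{r\le t}\sqrt{s_r}\,z_r,\qquad\vb_t=\frac1{d+\tau}\sum_{r\le t}\sqrt{\tau_r}\,m_r,\qquad\vb=\vb_L,\qquad q_i=\theta e^{h_{L,i}},$$
so that $h_0=0$ and $\vb_0=0$. Let $b_i=1$ if $y_i=+1$, and $b_i=R^{-2}$ if $y_i=-1$.

\begin{lemma}[The Posterior]\label{lem:post}
Given $\Omega$, the variables $v,u_1,\dots,u_n$ are independent. Moreover $v\sim\mN(\vb,I_d/(d+\tau))$, and the probabilities of $u_i=0,1,\dots,L$ are proportional to $1,\,b_iq_i,\,b_iq_i^2,\dots,b_iq_i^L$.
\end{lemma}

\begin{proof}
The prior and the likelihood both factor over these variables. The law of $v$ is the usual Gaussian posterior. The posterior weight of $u_i=j$ is
$$\pi(j)\cdot\P[y_i\mid u_i=j]\cdot\exp(jh_{L,i}-sj^2/2).$$
The factor $e^{-sj^2/2}$ cancels the corresponding factor in $\pi$. For $j\ge1$, the ratio $\P[y_i\mid u_i=j]/\P[y_i\mid u_i=0]$ is $R^{y_i}$. Hence the weight of $j$ relative to that of $0$ is $R^{y_i-1}q_i^j=b_iq_i^j$.
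\end{proof}

We track the conditional mean of $u$ through the explicit proxy
$$\Psi_b(h)=\sum_{\ell=1}^L\left(1-(1-b)^\ell\right)(\theta e^h)^\ell,\qquad\ub_{t,i}=\Psi_{b_i}(h_{t,i})\quad(0\le t\le L).$$
Put $\ub_{-1}=0$ and $\ub=\ub_L$. Write $\Delta\ub_t=\ub_t-\ub_{t-1}$ and $\Delta\vb_t=\vb_t-\vb_{t-1}$, and for $1\le t\le L$ set
$$\alpha_t=\frac{L\,\Delta\ub_{t-1}}{\sqrt{\tau_t}}\qquad\text{and}\qquad\beta_t=\frac{L\,\Delta\vb_t}{\sqrt{s_t}}.$$
Let $\mE$ be the event that $\sum_ib_i\le8N$ and that $\|z_t\|_\infty\le2L$ and $\|m_t\|^2\le4d$ for all $t$. The next lemma shows that each side observation is strong enough to pay for the change in mean caused by the previous one.

\begin{lemma}[Geometric Decay]\label{lem:decay}
The event $\mE$ has probability $1-o(1)$. On $\mE$:
\begin{enumerate}
\item $q_i\le e\theta$ and $0\le\ub_i\le C\theta$ for all $i$;
\item $\|\Delta\ub_t\|^2\le CN\theta^2L^{2-3t}$ for $0\le t\le L$; and
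\item $\|\alpha_t\|\le\sigma$ and $\|\beta_t\|\le\sigma$ for $1\le t\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $b_i$ are i.i.d.\ in $(0,1]$ with mean at most $\eta+p+R^{-2}\le4\eta$. Since $N\to\infty$, a Chernoff bound gives $\sum_ib_i\le8N$ with probability $1-o(1)$. Next, $|z_{t,i}|\le L+|\xi_{t,i}|$, and $m_t$ has i.i.d.\ centered Gaussian entries of variance at most $2$. The other conditions therefore fail with probability at most $2nLe^{-L^2/2}+Le^{-cd}=o(1)$.

Now assume $\mE$. We have $|h_{t,i}-h_{t-1,i}|\le2L\sqrt{s_t}$, and summing gives $|h_{t,i}|\le4L^{-1/2}\le1$. Since $0\le1-(1-b)^\ell\le\ell b$ for $b\in(0,1]$, on $[-1,1]$ both $\Psi_b$ and $\Psi_b'$ lie between $0$ and
$$b\sum_{\ell\ge1}\ell^2(e\theta)^\ell\le Cb\theta.$$
This proves the first claim. It also gives $|\Delta\ub_{t,i}|\le Cb_i\theta L^{1-3t/2}$ for all $t\ge0$. The second claim follows because $\sum_ib_i^2\le8N$. Finally, by \eqref{eq:small},
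$$\|\alpha_t\|^2\le\frac{L^2\cdot CN\theta^2L^{5-3t}}{dL^{-3t-4}}=\frac{CN\theta^2L^{11}}{d}\le\frac C{L^3},
\qquad\|\beta_t\|^2\le\frac{L^2}{s_t}\cdot\frac{4\tau_t}{d}=\frac4{L^2}.$$
Both bounds are less than $\sigma^2$.
\end{proof}

\subsection{Poisson Designs and Sample Rotations}

Fix $\Omega\in\mE$. For $i\le n$ and $1\le\ell\le L$, let
$$\nu_{i\ell}=\frac{1-(1-b_i)^\ell}{\ell}\,q_i^\ell.$$
Then $0\le\nu_{i\ell}\le b_i(e\theta)^\ell$ and $\sum_\ell\ell\nu_{i\ell}=\ub_i$. Sample matrices $P^{(1)},\dots,P^{(L)}\in\R^{n\times N}$ with independent entries $P^{(\ell)}_{ij}\sim\mathrm{Pois}(\nu_{i\ell}/K)$, and an independent standard Gaussian $G\in\R^{d\times d}$. The designs are
\begin{equation}\label{eq:design}
Z=\sum_{\ell=1}^L\ell P^{(\ell)},\qquad H=Z-\frac1K\,\ub\,\one_{[N]}^\top,\qquad F=\frac{G}{\sqrt{k(d+\tau)}}.
\end{equation}
Note that $H$ is $Z$ minus its conditional mean given $\Omega$.

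\begin{lemma}[Encoding the Posterior]\label{lem:design}
The following hold uniformly over $\Omega\in\mE$ and sets $I\subseteq[N]$, $J\subseteq[d]$ of sizes $K$ and $k$.
\begin{enumerate}
\item The pair $u=Z\one_I$, $v=\vb+F\one_J$ is within total variation $2n^{-2}$ of the posterior in Lemma \ref{lem:post}. It satisfies $H\one_I=u-\ub$ and $F\one_J=v-\vb$.
\item With probability $1-o(1)$, we have $(L/\mu)\|H\|\|F\|\le\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two identities are immediate. The vector $v$ has exactly its posterior law and is independent of $u$. The coordinates of $u$ are independent, and $u_i$ is distributed as $\sum_{\ell\le L}\ell\cdot\mathrm{Pois}(\nu_{i\ell})$ with independent summands. Its generating function is therefore proportional to $\exp(\sum_{\ell\le L}\nu_{i\ell}x^\ell)$.

We now use the classical infinite divisibility of geometric laws with extra mass at zero. As formal power series,
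$$\exp\left(\sum_{\ell\ge1}\frac{1-(1-b)^\ell}{\ell}\,q^\ell x^\ell\right)=\frac{1-(1-b)qx}{1-qx}=1+\sum_{j\ge1}bq^jx^j.$$
Terms with $\ell>L$ do not affect the coefficients of $1,x,\dots,x^L$. So $u_i$ conditioned on $u_i\le L$ has exactly its posterior law. Moreover
$$\P[u_i>L]\le e^{-3L}\,\E e^{3u_i}\le e^{-3L}\exp\left(\sum_{\ell\ge1}(e^4\theta)^\ell\right)\le2n^{-3}.$$
Summing over $i$ proves the first claim.

The row sums of $\E P^{(\ell)}$ are at most $N(e\theta)^\ell/K$. Its column sums are at most $8N(e\theta)^\ell/K$, by the definition of $\mE$. Lemma \ref{lem:pois} and a union bound over $\ell$ give, with probability $1-o(1)$,
$$\|H\|\le C\sum_{\ell=1}^L\ell\left(\sqrt{\frac{N(e\theta)^\ell L}{K}}+L\right)\le C\sqrt{\frac{N\theta L}{K}}+CL^3.$$
Also $\|G\|\le3\sqrt d$, and hence $\|F\|\le3/\sqrt k$, with probability $1-o(1)$. Since $\mu^{-2}\le CL$, condition \eqref{eq:cond} yields
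$$\frac{L^2}{\mu^2}\|H\|^2\|F\|^2\le C\left(\frac{N\theta L^4}{Kk}+\frac{L^9}{k}\right)\le\frac{C}{L^2}\le\sigma^2.\qedhere$$
\end{proof}

\subsection{Restoring the Means}

The rotation step produces the centered signal $L(u-\ub)(v-\vb)^\top$. We build the rest of $Luv^\top$ from $\Omega$. On $\mE$, let $E_t,E_t'\in\R^{n\times d}$ be fresh standard Gaussians and define
\begin{align}
A_t&=L\,\Delta\ub_{t-1}\left(\frac{m_t}{\sqrt{\tau_t}}-\vb_{t-1}\right)^{\!\top}+\left(\sigma^2I_n-\alpha_t\alpha_t^\top\right)^{1/2}E_t,\label{eq:A}\\
B_t&=L\left(\frac{z_t}{\sqrt{s_t}}-\ub_{t-1}\right)\Delta\vb_t^\top+E_t'\left(\sigma^2I_d-\beta_t\beta_t^\top\right)^{1/2}.\label{eq:B}
\end{align}
The square roots exist by Lemma \ref{lem:decay}.

We analyze these matrices in an \emph{ideal experiment}. In it, $(u,v,y)$ comes from \textsc{lrc} and $\Omega$ is formed from this same sample by \eqref{eq:side}. For fresh standard Gaussians $W_0$ and $W'$, set
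\begin{equation}\label{eq:ideal}
Y=L(u-\ub)(v-\vb)^\top+\sigma W_0,\qquad Y'=L(u-\ub)(v-\vb)^\top+\sigma W'.
\end{equation}
Let $X=Y+\sum_t(A_t+B_t)$ on $\mE$, and let $X=0$ otherwise.

\begin{lemma}[Restoring the Means]\label{lem:restore}
In the ideal experiment there is a matrix $X^*$ such that $(u,v,X^*,y)\sim\textsc{lrc}$ and $W'$ is independent of $(u,v,\Omega,X^*)$. The laws of $(u,v,\Omega,X,Y')$ and $(u,v,\Omega,X^*,Y')$ are within total variation $o(1)$.
\end{lemma}

\begin{proof}
Define the noise matrices
$$\Gamma_t=\alpha_t\zeta_t^\top+(\sigma^2I_n-\alpha_t\alpha_t^\top)^{1/2}E_t,\qquad\Gamma_t'=\xi_t\beta_t^\top+E_t'(\sigma^2I_d-\beta_t\beta_t^\top)^{1/2}.$$
If $\|\alpha_t\|>\sigma$, set $\Gamma_t=\sigma E_t$ instead. If $\|\beta_t\|>\sigma$, set $\Gamma_t'=\sigma E_t'$ instead. Reveal the randomness in the order
$$(u,v,y),\quad(\zeta_1,E_1),\quad(\xi_1,E_1'),\quad(\zeta_2,E_2),\quad(\xi_2,E_2'),\quad\dots$$
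The vector $\alpha_t$ depends only on $y,z_1,\dots,z_{t-1}$, so it is determined before $(\zeta_t,E_t)$ is revealed. Given the past, the columns of $\Gamma_t$ are thus i.i.d.\ $\mN(0,\sigma^2I_n)$. Similarly, $\beta_t$ depends only on $m_t$ and is determined before $(\xi_t,E_t')$. Given the past, the rows of $\Gamma_t'$ are i.i.d.\ $\mN(0,\sigma^2I_d)$.

These conditional laws do not depend on the past. Hence the $2L$ noise matrices are independent of one another and of $(u,v,y)$. Since $(2L+1)\sigma^2=1$, the matrix
$$X^*=Luv^\top+\sigma W_0+\sum_{t=1}^L(\Gamma_t+\Gamma_t')$$
satisfies $(u,v,X^*,y)\sim\textsc{lrc}$. The independence of $W'$ holds by construction.

On $\mE$, substituting \eqref{eq:side} into \eqref{eq:A} and \eqref{eq:B} gives
$$A_t=L\,\Delta\ub_{t-1}(v-\vb_{t-1})^\top+\Gamma_t,\qquad B_t=L(u-\ub_{t-1})\Delta\vb_t^\top+\Gamma_t'.$$
Let $S_t=(u-\ub_{t-1})(v-\vb_t)^\top$, so that $S_0=uv^\top$. For $1\le t\le L$,
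$$S_{t-1}-S_t=\Delta\ub_{t-1}(v-\vb_{t-1})^\top+(u-\ub_{t-1})\Delta\vb_t^\top.$$
Also $S_L=(u-\ub)(v-\vb)^\top+\Delta\ub_L(v-\vb)^\top$. The sum defining $X$ therefore telescopes, and on $\mE$
$$X^*-X=L\,\Delta\ub_L(v-\vb)^\top.$$
By Lemma \ref{lem:post}, $(d+\tau)\|v-\vb\|^2\sim\chi^2_d$. Since $\tau=o(d)$,
\begin{equation}\label{eq:vnorm}
1/2\le\|v-\vb\|\le2\quad\text{with probability }1-o(1).
\end{equation}
On this event and $\mE$, Lemma \ref{lem:decay} gives
$$\|X^*-X\|_F/\sigma\le C\sqrt N\,L^{5/2-3L/2}=n^{-\omega(1)}.$$
Condition on all of the randomness except $W_0$. Then $X$ and $X^*$ are Gaussian with covariance $\sigma^2I$ and means differing by this matrix, while $(u,v,\Omega,Y')$ is fixed. The bound for shifted Gaussians in Section \ref{sec:tv} completes the proof.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:red}]
Every step takes polynomial time. Whether the algorithm aborts does not depend on its input, and by Lemmas \ref{lem:decay} and \ref{lem:design} it aborts with probability $o(1)$. At a cost of $o(1)$ in total variation, we may assume that $M$ and $M'$ have exactly the laws in Lemma \ref{lem:gauss}.

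Under $H_0$, condition on any $(\Omega,H,F)$ for which the algorithm does not abort. By Lemma \ref{lem:rot}, $Y'/\sigma$ is standard Gaussian. It is independent of $Y$ and of all $E_t,E_t'$, and hence of $(X,y)$. Its law does not depend on the conditioning, which proves the first claim.

Under $H_1$, fix $I$ and $J$, and define $u=Z\one_I$ and $v=\vb+F\one_J$. The side information $\Omega$ has the same law as in the ideal experiment. Given $\Omega\in\mE$, Lemma \ref{lem:design} shows that $(u,v)$ is within $o(1)$ of its conditional law in that experiment. Given $\Omega$ and designs that pass Step 3, Lemma \ref{lem:rot} shows that $Y$ and $Y'$ are independent Gaussians with covariance $\sigma^2I$ and mean
$$\frac L\mu\,H\left(\mu\one_I\one_J^\top\right)F^\top=L(u-\ub)(v-\vb)^\top.$$
This is their law in \eqref{eq:ideal}. Step 5 computes $X$ from $(\Omega,Y)$ and fresh randomness, exactly as the ideal experiment does. So $(u,v,\Omega,X,Y')$ is within $o(1)$ of its ideal law, uniformly in $I$ and $J$. Lemma \ref{lem:restore} now gives the required form. The bounds on $\ub$ and $v-\vb$ come from Lemma \ref{lem:decay} and \eqref{eq:vnorm}.
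\end{proof}

\section{Lower Bounds for Learning Margin Halfspaces}\label{sec:lb}

We first check that \textsc{lrc} is a valid learning problem. We then turn a learner into a test for \textsc{bpc}. For $x\in\R^d$, let $\tilde x$ be the unit vector in $\R^{d+1}$ in the direction of $(x,\sqrt d)$. Write $x_i$ for the $i$th row of $X$.

\begin{lemma}[Rare Clusters Have a Margin]\label{lem:margin}
Assume \eqref{eq:cond} and fix $v$ with $0.9\le\|v\|^2\le1.1$. Given $v$, the triples $(\tilde x_i,y_i,u_i)_{i\le n}$ from \textsc{lrc} are within total variation $o(1)$ of i.i.d.\ triples $(\tilde x,y,u)$ with the following properties. The pair $(\tilde x,y)$ is drawn from a $(d^{-1/2},\eta)$-instance, we have $u\sim\pi$, and the target halfspace is positive exactly when $u\ge1$.
\end{lemma}

\begin{proof}
Write $x_i=Lu_iv+g_i$, and condition each $g_i$ on $|\langle g_i,v\rangle|\le L/8$ and $\|g_i\|^2\le2d$. This costs $n(2e^{-cL^2}+e^{-cd})=o(1)$ in total variation. It does not affect the $u_i$ or the label flips. Let $w=(v,-L/(2\sqrt d))$. Then
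$$\langle w,(x_i,\sqrt d)\rangle=Lu_i\|v\|^2+\langle g_i,v\rangle-L/2,$$
which is at most $-L/4$ if $u_i=0$ and at least $L/4$ if $u_i\ge1$. Since $u_i\le L$ and $L^2=o(\sqrt d)$, we have $\|w\|\le2$ and $\|(x_i,\sqrt d)\|\le3\sqrt d$. The margin is thus at least $L/(24\sqrt d)\ge d^{-1/2}$. The flips are independent of the examples, as required.
\end{proof}

\begin{lemma}[From a Learner to a Test]\label{lem:test}
Assume \eqref{eq:cond}. Suppose also that $n$ is even, $N\theta\ge d$, $\gamma\le d^{-1/2}$ and $\theta=20R\eps/(1-2\eta)$. Suppose that a learner running in time $\mathrm{poly}(n)$ uses at most $n/2$ samples and succeeds with probability at least $\rho$ on all $(\gamma,\eta)$-instances in $\R^{d+1}$. Then $\textsc{bpc}(N,d,K,k)$ has a polynomial-time test with Type I$+$II error at most $1-\rho+o(1)$.
\end{lemma}

\begin{proof}
Run \textsc{bpc-to-lrc}, and train the learner on $(\tilde x_i,y_i)_{i\le n/2}$ to obtain $h$. Define $\phi\in\{0,1\}^n$ by setting $\phi_i=1$ exactly when $i>n/2$ and $h(\tilde x_i)=+1$. If the reduction aborts or a time bound is exceeded, set $\phi=0$. Declare $H_1$ if and only if
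$$\phi\ne0\qquad\text{and}\qquad\|Y'^\top\phi\|^2>2d\,\sigma^2\|\phi\|^2.$$
It suffices to analyze this test on the two laws in Theorem \ref{thm:red}.

Under $H_0$, the matrix $Y'$ is independent of $\phi$. Given any $\phi\neq0$, the ratio $\|Y'^\top\phi\|^2/(\sigma^2\|\phi\|^2)$ is $\chi^2_d$. The Type I error is therefore $o(1)$.

Under $H_1$, Lemma \ref{lem:margin} applies to $v$ with probability $1-o(1)$. By \eqref{eq:succ} and \eqref{eq:p}, with probability at least $\rho-o(1)$ the hypothesis disagrees with the target $f$ on mass at most $\eps/(1-2\eta)\le p/10$. In that case
$$\P[h=f=+1]\ge0.9p\qquad\text{and}\qquad\P[h=+1]\le1.1p.$$
The last $n/2$ samples are independent of $h$, and $np\ge cN\theta\ge cd\to\infty$. Chernoff bounds give, except with probability $o(1)$,
$$\langle\phi,u\rangle\ge0.4np\qquad\text{and}\qquad\|\phi\|^2\le0.6np.$$
Also $|\langle\phi,\ub\rangle|\le C\theta\|\phi\|^2=o(np)$ with probability $1-o(1)$. Hence $\langle\phi,u-\ub\rangle\ge0.3\sqrt{np}\,\|\phi\|$. Since $W'$ is independent of $\phi$, with overall probability at least $\rho-o(1)$ we have
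$$\frac{\|Y'^\top\phi\|}{\sigma\|\phi\|}\ge\frac{L\,\langle\phi,u-\ub\rangle\,\|v-\vb\|}{\sigma\|\phi\|}-\frac{\|W'^\top\phi\|}{\|\phi\|}\ge cL^{3/2}\sqrt d-\sqrt{2d}>\sqrt{2d}.$$
The Type II error is therefore at most $1-\rho+o(1)$.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d=\lfloor\gamma^{-2}\rfloor-1$, $\Lambda=\log d$ and $\theta=20R\eps/(1-2\eta)$. Then $\theta=\Theta(\eps/\eta)=O(\Lambda^{-20})$. Set
$$n=2\left\lceil\frac{d}{\eta\theta^2\Lambda^{19}}\right\rceil,\qquad N=\lceil\eta n\rceil,\qquad K=\left\lfloor\frac{\sqrt N}{\Lambda}\right\rfloor,\qquad k=\left\lfloor\frac{\sqrt d}{\Lambda}\right\rfloor.$$
Since $\eps\ge\gamma^{C_0}$, we have $n\le d^{O(1)}$ and $L=\Theta(\Lambda)$. Since $\theta\le\Lambda^{-19}$, we have $N\theta\ge d$, and in particular $N\ge d$. Moreover $N=\Theta(d/(\theta^2\Lambda^{19}))$, so
$$\frac{N\theta L^7}{Kk}=O\left(\theta\sqrt{N/d}\;\Lambda^9\right)=O(\Lambda^{-1/2}).$$
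The other conditions in \eqref{eq:cond} are immediate. Finally,
$$\frac n2\ge\frac{c\,\eta}{\gamma^2\eps^2\Lambda^{19}}\ge\frac{\eta}{\gamma^2\eps^2\log^{20}(1/\gamma)}.$$
By Lemma \ref{lem:test}, a learner as in the theorem would give a polynomial-time test for $\textsc{bpc}(N,d,K,k)$ with Type I$+$II error bounded below one. As $K=o(\sqrt N)$ and $k=o(\sqrt d)$, this contradicts Conjecture \ref{conj:bpc}.
\end{proof}

\begin{remark}[A Weaker Assumption]
Suppose that Conjecture \ref{conj:bpc} is assumed only for $K=\lfloor N^{1/2-\delta}\rfloor$ and $k=\lfloor d^{1/2-\delta}\rfloor$, for each fixed $\delta>0$. Fix $\delta'>0$, suppose that $\eta/\eps\ge d^{2\delta'}$, and take $n=2\lceil d^{1-\delta'}/(\eta\theta^2)\rceil$. Then $N\theta\ge d$ and
$$N\theta L^7/(Kk)=O\left(d^{-\delta'/2}(Nd)^\delta L^7\right),$$
which is $o(1)$ for small enough $\delta$. The same proof gives the lower bound $\Omega(\eta\gamma^{-2+2\delta'}\eps^{-2})$, so the exponents remain tight.
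\end{remark}

\section{A Gap from Ordinary Planted Clique}\label{sec:pc}

In this section the examples are pairs of vertices and the edges supply their labels. The parameters $N,k,n,p$ are defined afresh.

\begin{proof}[Proof of Theorem \ref{thm:pc}]
Let $R=(1-\eta)/\eta$, $t=\lceil4/\delta\rceil$ and $q=R^{-t}$. Consider planted clique at density $q$ on $N$ vertices, with a clique $S$ of size $k=\lfloor\sqrt N/\log N\rfloor$. Put
$$p=\binom k2\Big/\binom N2,\qquad\eps=\frac{(1-2\eta)p}{4},\qquad\gamma=\frac1{4\sqrt k},\qquad n=\lceil N^{2-\delta/2}\rceil.$$
Then $\gamma^{-2}\eps^{-3/2+\delta}=\tilde O(N^{2-\delta})=o(n)$ and $n\eps\to\infty$.

Draw $2n$ pairs of distinct vertices independently and uniformly. Some pair occurs more than $t$ times with probability at most $N^2\cdot O(N^{-\delta/2})^{t+1}=o(1)$, and in that case we declare $H_0$. Let $P_1$ and $P_0$ be the laws on $\{\pm1\}$ that give $+1$ probability $1-\eta$ and $\eta$, respectively. If a pair occurs $m\le t$ times, draw its $m$ labels from
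$$P_1^{\otimes m}\ \text{ if it is an edge,}\qquad\text{and}\qquad\frac{P_0^{\otimes m}-qP_1^{\otimes m}}{1-q}\ \text{ otherwise.}$$
The second expression is a probability law because $P_0\ge R^{-1}P_1$ pointwise. Averaging over the graph, all labels are independent. They have law $P_1$ on pairs inside the clique and $P_0$ on all other pairs.

Encode the pair $\{a,b\}$ as $x=(e_0+e_a+e_b)/\sqrt3\in\R^{N+1}$. The halfspace with normal $\one_S-\frac32e_0$ is positive exactly on pairs inside $S$. Its margin is at least $1/(2\sqrt{3(k+9/4)})\ge\gamma$. So, up to total variation $o(1)$, under $H_1$ we have $2n$ samples from a $(\gamma,\eta)$-instance whose positive class has mass $p$. Under $H_0$ we have $2n$ samples whose labels are independent of the examples.

Train the learner on the first $n$ samples, halting it at its time bound, and declare $H_1$ if
$$T=\frac1n\sum_{i>n}y_i\,\one\{h(x_i)=+1\}>\eps.$$
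Condition on $h$ and let $r=\P[h(x)=+1]$, so that $\mathrm{Var}(T)\le r/n$. Under $H_0$ we have $\E T=-(1-2\eta)r$, and Chebyshev's inequality gives
$$\P[T>\eps]\le\frac{r}{n(\eps+(1-2\eta)r)^2}\le\frac1{4(1-2\eta)n\eps}=o(1).$$
Under $H_1$, the mean $\E T$ is the error of the constant hypothesis $-1$ minus the error of $h$. If the learner succeeds, then $\E T\ge(1-2\eta)p-\eps=3\eps$, and $r=O(\eps)$ by \eqref{eq:succ}. Hence $\P[T\le\eps]=O(1/(n\eps))=o(1)$. A learner succeeding with probability $\rho$ thus gives Type I$+$II error at most $1-\rho+o(1)$. This contradicts the planted clique conjecture at density $q$.
\end{proof}

\end{document}
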